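# Constrained boundary labeling without PQ-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depian, Nöllenburg, Terziadis and Wallinger proved that one-sided boundary labeling with grouping and ordering constraints is solvable in polynomial time on a fixed set of candidate positions. We give a short, self-contained proof. An ordering constraint restricts a single leader, and all grouping constraints together amount to a cost on neighbouring labels. One recurrence then solves the problem, with no data structure beyond tables. For $n$ sites and $m$ candidates, the main term of the running time drops from $O(n^4m^3\log m)$ to $O(n^2m^3)$. We also give short proofs of the other three theorems of their paper.

## 1. Problem and results

We use the model of [1]. An axis-parallel box contains $n$ *sites*, no two with the same $x$- or $y$-coordinate. A labeling $L$ assigns to each site $s$ a point on the right side of the box, which we identify with its height $L(s)$. The permitted points are either $m$ *fixed candidates* or the whole side (*sliding candidates*).

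The *leader* $(s,u)$ runs vertically from $s$ to height $u$ and then horizontally to the side. It includes its endpoints. The *label* of $s$ is the open interval of length $h(s)>0$ centred at $L(s)$. A labeling is *crossing-free* if its leaders are pairwise disjoint.

The input also contains a set $\Gamma$ of $k$ nonempty, possibly overlapping *groups* of sites, and a partial order $\preccurlyeq$ on the sites, given by any generating set of pairs. A labeling is *admissible* if

- it is crossing-free and no two labels overlap;
- the labels of each group are consecutive;
- $s\preccurlyeq t$ implies $L(s)\ge L(t)$.

Each leader $p$ has a cost $f(p)\ge0$. The task is to find an admissible labeling of minimum total cost $f(L)$, or to report that none exists. As in [1], arithmetic and evaluations of $f$ take constant time. Write $\|\Gamma\|=k+\sum_{G\in\Gamma}|G|$.

### Previous work

The main algorithmic theorem of [1] solves the problem for fixed candidates in $O(n^4m^3\log m+\|\Gamma\|)$ time and $O(n^2m^2)$ space. I know of no better bound or simpler published proof.

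That proof builds a PQ-tree for the groups, tests it against the partial order with a reordering algorithm, and extends it to a "PQ-A-graph". Every transition of a dynamic program is then validated by a range query and a walk up this structure. The walk requires a case analysis for P-nodes and Q-nodes and an amortized time analysis. The recent paper [7] treats a related problem with straight leaders and groups forming a binary tree. It also validates its states by traversing the tree.

### What is new

**Theorem 1.** *For fixed candidates and arbitrary label heights, the problem can be solved in $O(n^2m^3+\|\Gamma\|)$ time and $O(n^2m^2)$ space.*

The proof shows that the dynamic program need not test the constraints at all. They can be absorbed beforehand into the set of available leaders and the objective function. This removes the PQ-tree, the reordering algorithm, the range tree and the validation procedure.

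Three ingredients come from earlier work, and each is proved below in the form needed.

- Splitting at the leader of the leftmost site is due to Benkert et al. [2] and is also used in [1].
- Costs on neighbouring labels appear in Niedermann et al. [3].
- Counting runs by summing over neighbours is the standard link between consecutive ones and the travelling salesman problem [4]. Dobler and Nöllenburg [5] use it with a large penalty to enforce consecutiveness.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 reprove the remaining theorems of [1], with the following improvements.

| Setting | In [1] | Here |
|---|---|---|
| Sliding, uniform heights | $O(n^{10}\log n+\lVert\Gamma\rVert)$ | $O(n^8+\lVert\Gamma\rVert)$ |
| Sliding, arbitrary heights | NP-hard | NP-hard, and feasibility is pseudo-polynomial |
| Two sides, fixed candidates, uniform heights | NP-complete, using overlapping groups | NP-complete with no groups |

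## 2. Proof of Theorem 1

We need one geometric fact.

**Lemma.** *Let $s$ lie to the left of $t$. The leaders $(s,u)$ and $(t,v)$ are disjoint if and only if $y(t)$ and $v$ are both greater than $u$ or both less than $u$.*

*Proof.* If the condition holds, the leader of $t$ lies strictly to the right of the vertical segment of $(s,u)$, and strictly above or strictly below its horizontal segment. Otherwise both leaders contain the point $(x(t),u)$. ∎

### Step 1. Ordering constraints restrict single leaders

By the Lemma, in a crossing-free labeling the order of two labels is determined by the leader of the left site alone. Call a leader $(s,u)$ to a candidate *legal* if every site $t$ to the right of $s$ satisfies

$$y(t)\ne u,\qquad t\preccurlyeq s\ \Rightarrow\ y(t)>u,\qquad s\preccurlyeq t\ \Rightarrow\ y(t)<u.$$

Here we test only the given pairs of $\preccurlyeq$, since a labeling that satisfies them satisfies their transitive closure. A crossing-free labeling satisfies the ordering constraints exactly when all its leaders are legal.

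### Step 2. The other constraints are costs on neighbours

Add two dummy leaders $\bot$ and $\top$ at heights $-\infty$ and $+\infty$. Their sites lie to the left of all sites, belong to no group, and have label height $0$.

Let $M=1+n\max f$, so that $f(L)<M$ for every labeling. For leaders $p=(a,u)$ and $q=(b,v)$ with $u<v$, define

$$\beta(p,q)=\begin{cases}\infty&\text{if } v-u<\tfrac12\bigl(h(a)+h(b)\bigr),\\[2pt] M\cdot|\{G\in\Gamma: a\notin G,\ b\in G\}|&\text{otherwise.}\end{cases}$$

Let $L$ be a crossing-free labeling with legal leaders $p_1,\dots,p_n$, listed from bottom to top. Put $p_0=\bot$ and $p_{n+1}=\top$, and define the *weight*

$$W(L)=f(L)+\sum_{i=0}^{n}\beta(p_i,p_{i+1}).$$

If two labels overlap, then two neighbouring labels overlap, and $W(L)=\infty$. Otherwise the sum charges $M$ once for each maximal run of consecutive labels of each group, at the start of that run. Every group has at least one run, and it has exactly one if and only if it is consecutive. Hence:

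- if $L$ is admissible, then $W(L)=kM+f(L)<(k+1)M$;
- if $L$ is not admissible, then $W(L)\ge(k+1)M$.

It therefore suffices to minimize $W$ and compare the minimum with $(k+1)M$.

### Step 3. The recurrence

For legal or dummy leaders $p=(a,u)$ and $q=(b,v)$ with $u<v$, let $S(p,q)$ be the set of sites $t$ that lie to the right of both $a$ and $b$ and satisfy $u<y(t)<v$.

A *filling* of $(p,q)$ is a set of pairwise disjoint legal leaders, one for each site of $S(p,q)$, with heights in $(u,v)$. Its weight is its total $f$-cost plus the sum of $\beta$ over neighbours in the bottom-to-top sequence formed by $p$, the filling and $q$. Let $D(p,q)$ be the minimum weight of a filling, or $\infty$ if there is none. Then $\min W=D(\bot,\top)$.

If $S(p,q)$ is empty, then $D(p,q)=\beta(p,q)$. Otherwise let $s$ be its leftmost site. We claim that

$$D(p,q)=\min_{\substack{r=(s,w)\text{ legal}\\ u<w<v}}\bigl(D(p,r)+f(r)+D(r,q)\bigr).\tag{1}$$

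Fix such an $r$. Because $r$ is legal, no other site of $S(p,q)$ has height $w$. So $S(p,r)$ and $S(r,q)$ partition $S(p,q)\setminus\{s\}$.

In a filling that contains $r$, the Lemma puts the leaders of $S(p,r)$ below $w$ and those of $S(r,q)$ above $w$. They therefore form fillings of $(p,r)$ and $(r,q)$.

Conversely, any fillings of $(p,r)$ and $(r,q)$ lie strictly to the right of $s$, the first strictly below height $w$ and the second strictly above it. They meet neither each other nor $r$, so together with $r$ they form a filling of $(p,q)$. In both directions the weights add as in (1), which proves the claim.

### Running time

Reject the instance if $m<n$. Also reject it if $k>n^2$, since a sequence of $n$ labels has at most $n^2$ nonempty intervals.¹

By direct inspection, tabulate the legal leaders in $O(n^2m)$ time, and the group counts in $\beta$ for all pairs of sites in $O(n^2k)\subseteq O(n^4)$ time. Evaluate (1) with memoization. The recursion terminates because the sets $S(p,q)$ shrink.

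There are $O(n^2m^2)$ pairs $(p,q)$. Each takes $O(n)$ time to find $s$ and $O(m)$ time to take the minimum. Storing the minimizers yields the labeling. Since $n\le m$, the stated bounds follow. ∎

¹ If the input may list a group repeatedly, first remove duplicates. Read $n^3$ groups at a time, radix-sort them together with the groups retained so far, and reject if more than $n^2$ distinct groups remain. In total this takes $O(n^3+\|\Gamma\|)$ time and $O(n^4)$ working space.

## 3. Sliding candidates

With sliding candidates, a shortest labeling need not exist. For the next theorem only, we therefore follow [1] and require a *clearance* $\delta>0$: whenever $t$ lies to the right of $s$, we must have $|L(s)-y(t)|\ge\delta$. The candidate set below is essentially that of [1], which builds on Fink and Suri [6].

**Theorem 2.** *For sliding candidates and uniform label height $h$, an admissible labeling with clearance $\delta$ that minimizes the total length, or the number of bends, can be found in $O(n^8+\|\Gamma\|)$ time and $O(n^6)$ space, if one exists.*

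*Proof.* Let $Y$ consist of the heights of the two ends of the side and the numbers $y(t)$ and $y(t)\pm\delta$ for all sites $t$. Let $C$ consist of the $O(n^2)$ points of the side with height $y+jh$, where $y\in Y$, $j\in\mathbb Z$ and $|j|<n$.

Let $L$ be admissible with clearance $\delta$. Let $I_s$ be the smallest closed interval, possibly a point, that contains $L(s)$ and has its endpoints in $Y$. Consider the polytope of labelings $L'$ satisfying

- $L'(s)\in I_s$ for every site $s$;
- $L'(t)-L'(s)\ge h$ whenever $t$ is labeled directly above $s$ in $L$.

It contains $L$. Every $L'$ in it has the same label order as $L$, and retains each inequality $L(s)\ge y(t)+\delta$ or $L(s)\le y(t)-\delta$ that holds for $L$. By the Lemma, $L'$ is admissible with clearance $\delta$. Straight leaders remain straight. The total length is affine on the polytope, because $y(s)$ is never interior to $I_s$.

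A vertex of minimum length is thus no worse than $L$ in either objective. At a vertex, every maximal stack of touching labels has a member centred in $Y$, since otherwise the stack could move slightly both up and down. So the vertex uses only points of $C$. Apply Theorem 1 to $C$, adding the clearance condition to the definition of a legal leader. ∎

Like [1] and [6], the next proof encodes Partition by two windows on the boundary.

**Theorem 3.** *For sliding candidates and arbitrary label heights, deciding whether an admissible labeling exists is NP-hard. This holds with just six ordering constraints, and also with just six groups.*

*Proof.* Partition asks whether positive integers $a_1,\dots,a_N$ with even sum $2A$ can be split into two parts of sum $A$. It is NP-complete [8]. Put $T=5A+3$ and create these sites.

- For $j\in\{-1,0,1\}$, a triple consisting of $b_j$ at height $jT$ and $b_j^\pm$ at heights $jT\pm1$. Their labels have height $1$.
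- For each $i$, an *item* at height $i/(N+1)$, with a label of height $5a_i$.

From left to right, place the triples $j=\pm1$, then the items, then the triple $j=0$. In each triple, $b_j$ comes first. Impose either the constraints $b_j^+\preccurlyeq b_j\preccurlyeq b_j^-$ or the groups $\{b_j,b_j^+\}$ and $\{b_j,b_j^-\}$.

In both versions, an admissible labeling puts $b_j$ between $b_j^-$ and $b_j^+$. The Lemma then gives $|L(b_j)-jT|<1$. It also puts all item labels between those of $b_{-1}$ and $b_1$. The item labels on each side of $b_0$ therefore have total height less than $T+2=5(A+1)$. So the integers on each side sum to at most $A$, and hence to exactly $A$.

Conversely, given a partition, give the nine sites of the triples straight leaders. This leaves free the window $[\frac32,T-\frac32]$ and its mirror image, each of length $5A$. Fill each window with one part, placing items further left further from height $0$. Now let $s$ be left of $t$. If $t$ is not an item, then $y(t)=L(t)\neq L(s)$. If $t$ is an item, then $y(t)$ and $L(t)$ both lie on the same side of $L(s)$ as $0$. By the Lemma the labeling is crossing-free, and it satisfies both versions of the constraints. ∎

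**The hardness is only weak.** This was left open in [1]. Suppose all coordinates and label heights are integers, and the box has height $H$. Double them, so that every separation $\frac12(h(s)+h(t))$ is an integer. The map

$$\rho(u)=\tfrac12\bigl(\lfloor u\rfloor+\lceil u\rceil\bigr)$$

is monotone, commutes with integer translations, and preserves all comparisons with integers. So $\rho\circ L$ keeps the label order and the required separations of an admissible labeling $L$, and it is crossing-free by the Lemma. Theorem 1, applied to the $O(H)$ half-integer heights, decides feasibility in $O(n^2H^3+\|\Gamma\|)$ time.

## 4. Two sides

In the two-sided problem of [1], candidates lie on both the left and the right side of the box. A group must be consecutive on one side. A constraint $s\preccurlyeq t$ applies only when $s$ and $t$ are labeled on the same side.

We keep the plan of [1]: confine sites to horizontal strips, and use ordering constraints to force sites to opposite sides. Their eight-site separator with overlapping groups is replaced by a single forced leader and two guards.

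**Theorem 4.** *Deciding whether a two-sided instance has an admissible labeling is NP-complete for fixed candidates, even with unit-height labels and no groups.*

*Proof.* An assignment of sites to candidates can be checked in polynomial time. For hardness we use Positive 1-in-3 SAT, which is NP-complete [8]. Given clauses of three variables each, it asks for an assignment with exactly one true variable in every clause.

*Construction.* Create a *block* of sites $\{s_\xi,s'_\xi\}$ for each variable $\xi$, and a block $\{s_{R,\xi}:\xi\in R\}$ for each clause $R$. Number the blocks $B_1,\dots,B_K$, with the variable blocks first. For each $j$:

- Place the sites of $B_j$ at distinct heights in $(10j+4,10j+5)$. Give the block a left candidate at height $10j+3$ and a right candidate at $10j+6$. A clause block gets a second right candidate at $10j+7$.
- Place a *wall site* $w_j$ at height $10j$ and *guards* $g_j^\pm$ at heights $10j\pm1$. Put right candidates at these three heights.

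Finally, place a site $z$ and a left candidate at height $10K+10$. From left to right, the sites are $z$, the wall sites, the block sites and the guards. The constraints are

$$g_j^+\preccurlyeq w_j\preccurlyeq g_j^-,\qquad w_j\preccurlyeq z,\qquad s_\xi\preccurlyeq s_{R,\xi}.$$

They generate a partial order whose only further nontrivial pairs are $g_j^+\preccurlyeq g_j^-$ and $g_j^+\preccurlyeq z$.

*From a labeling to an assignment.* There are as many candidates as sites, so an admissible labeling uses every candidate. The candidate level with $z$ is used by $z$, since any other leader ending there would pass through $z$. The same argument, applied to the guards from right to left, shows that each guard uses the candidate level with it.

Since $z$ has the highest left candidate, $w_j\preccurlyeq z$ forces $w_j$ to the right. Its guards then force it to height $10j$. No leader of a block site can cross these horizontal leaders. So every block uses its own candidates, and exactly one of its sites goes left.

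The label of $s_\xi$ is lower than that of $s_{R,\xi}$, so $s_\xi\preccurlyeq s_{R,\xi}$ forces them to opposite sides. Declare $\xi$ true if $s_\xi$ goes right. Then every clause has exactly one true variable.

*From an assignment to a labeling.* Give $z$, the wall sites and the guards straight leaders. If $\xi$ is true, send $s_\xi$ right, and send $s'_\xi$ and all $s_{R,\xi}$ left. If $\xi$ is false, do the opposite.

In each block, exactly one site now goes down and left to the block's left candidate. The others go up and right, so their leaders do not meet its leader. If two sites go right, give the left one the higher candidate; their leaders are then disjoint by the Lemma. Different blocks and the straight leaders occupy disjoint ranges of heights. Labels do not overlap because the candidates have distinct integer heights. Every ordering constraint either relates sites on opposite sides, or relates two of $g_j^+,w_j,g_j^-$ in their correct order. The labeling is therefore admissible. ∎
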